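\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\nZ}{\tfrac{1}{n}\Z/\Z}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}

\title[The decomposition formula by residues]{Arithmetic Chern-Simons theory:\\ the decomposition formula by residues}
\author{Claude}
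\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R34, 11R37; Secondary 14F20, 81T45}

\begin{document}

\begin{abstract}
We give a short proof of the decomposition formula of Chung, Kim, Kim, Park and Yoo for the arithmetic Chern-Simons action. The residue map on the Brauer group extends from $2$-cocycles to $2$-cochains with unramified coboundary, and the formula comes from adding up the residues of a global trivialisation. The proof uses no cohomology with compact support, no duality theorem, and no comparison isomorphism between the Galois and \'etale cohomology of a ring of $S$-integers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The decomposition formula: introduction and statement}\label{sec:intro}

Our aim is to derive the main theorem of \cite{CKKPY} directly from the definition of the invariant map. We first recall the objects that it compares, which were introduced in \cite{Kim, CKKPY}.

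\medskip
Let $F$ be a totally imaginary number field containing the group $\mu_n$ of all $n$-th roots of unity. We identify $\Z/n\Z$ with $\mu_n$ once and for all, and write every coefficient group additively. Put $X=\Spec(\cO_F)$ and $X_S=X\setminus S$, where $S$ is a finite set of primes containing those above $n$. The fundamental groups of $X_S$ and $X$ are successive quotients
\[
G_F=\Gal(\ov F/F)\longrightarrow \pi_S\overset{\kappa_S}{\longrightarrow}\pi .
\]
For each finite prime $v$, let $\pi_v=\Gal(\ov F_v/F_v)$, with unramified quotient $\pi_v^{\ur}\simeq\widehat{\Z}$. Choose an embedding $\ov F\to\ov F_v$, and write $b|_v$ for the pullback of a cochain $b$ along the resulting map $\pi_v\to G_F$. Cochains are continuous. A cochain on a quotient group is viewed, by inflation, as a cochain on the group itself.

Take a finite group $A$, a cocycle $c\in Z^3(A,\Z/n\Z)$ and a continuous homomorphism $\rho:\pi\to A$, and set
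\[
w=c\circ\rho\in Z^3(\pi,\mu_n).
\]
The Chern-Simons invariant $CS_c([\rho])\in\nZ$ is the image of $[w]$ under
\[
H^3(\pi,\mu_n)\longrightarrow H^3(X,\mu_n)\longrightarrow H^3(X,\Gm)\overset{\inv}{\longrightarrow}\Q/\Z .
\]

The cocycle $w$ can be trivialised in two ways. As $H^3(\pi_S,\mu_n)=0$ by \cite[(8.3.18)]{NSW}, and $\widehat\Z$ has cohomological dimension one, there are cochains
\[
\beta\in C^2(\pi_S,\mu_n),\quad d\beta=w,
\qquad\text{and}\qquad
\beta_v\in C^2(\pi_v^{\ur},\mu_n),\quad d\beta_v=w|_v .
\]
Modulo coboundaries, the families $(b_v)_{v\in S}$ with $b_v\in C^2(\pi_v,\mu_n)$ and $db_v=w|_v$ form a torsor under $\prod_{v\in S}H^2(\pi_v,\mu_n)$. Pushing it out along the sum of the local invariants $\inv_v$ gives a $\nZ$-torsor $L$. The family $(\beta|_v)_{v\in S}$ defines a point $CS_c([\rho\circ\kappa_S])$ of $L$, the Chern-Simons action with boundary. The family $(\beta_v)_{v\in S}$ defines a second point, written $\sum_{v\in S}(\beta_v)$. Conjugating $\rho$ moves both points by the same isomorphism of torsors, so their difference can be computed from any representative of $[\rho]$.

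\begin{thm}[The Decomposition Formula, {\cite[Theorem 1.1]{CKKPY}}]\label{thm:main}
For all $F$, $n$, $S$, $A$, $c$ and $\rho$ as above,
\[
CS_c([\rho])=\sum_{v\in S}(\beta_v)-CS_c([\rho\circ\kappa_S]).
\]
By the definition of $L$, this is the equality
\begin{equation}\label{eq:main}
CS_c([\rho])=\sum_{v\in S}\inv_v\big[\beta_v-\beta|_v\big].
\end{equation}
\end{thm}

The proof in \cite[\S4]{CKKPY} passes through cohomology with compact support. It identifies a mapping fibre of Galois cochain complexes with the compactly supported \'etale cohomology of $X_S$, following \cite{FK}, and shows that $H^3_c(X_S,\mu_n)\simeq H^3(X,\mu_n)$. Both the class of $w$ and the invariant map must then be carried across these isomorphisms. Lee and Park \cite[\S3]{LP} work this route out in detail and allow real places; they use Artin-Verdier duality, the Poitou-Tate sequence and a comparison theorem for $H^3_c$. Lee \cite{Lee} adapts their argument to arithmetic schemes. Hirano, Kim and Morishita \cite{HKM} generalise the formula as part of an arithmetic Dijkgraaf-Witten theory, and Park and Park \cite{PP} give an analogue for BF theory.

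\medskip
Our argument never uses the \'etale cohomology of $X_S$. The two cochains in $\inv_v[\beta_v-\beta|_v]$ are in general not cocycles, so $\inv_v$ does not apply to them separately. We observe that each of them nevertheless has a \emph{residue}. The residue is additive, equals $\inv_v$ on local cocycles, and vanishes on unramified cochains. Up to sign, the residues of $\beta$ add up to the invariant of $d\beta$, and this is the formula.

The tools are classical. Residues of Brauer classes go back to Witt, and their description by the divisor sequence to Grothendieck \cite[\S2]{Gr}. That sequence is used for explicit computations on $X$ by Carlson and Schlank \cite{CS} and by Ahlqvist and Carlson \cite{AC}. For cyclic $A$, the papers \cite{BCGKPT, AC} study $CS_c$ through ideals and Artin-Verdier duality. What we add is the extension of residues to cochains and its use to prove Theorem \ref{thm:main}.

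\medskip
Section \ref{sec:residue} constructs the residue, and Section \ref{sec:proof} deduces the theorem. Appendix \ref{sec:sign} checks that our sign convention for $\inv$ is that of \cite{CKKPY}.

\section{Residues: from cocycles to cochains}\label{sec:residue}

In this section $Y$ is either $X$ or one of the schemes $Y_v=\Spec(\cO_{F_v})$. Let $g:\Spec(k)\to Y$ be its generic point, let $G=\Gal(\ov k/k)$, and let $\pi_Y$ be its fundamental group, that is, $\pi$ or $\pi_v^{\ur}$. All sheaves are on the small \'etale site. A discrete $G$-module $M$ gives a sheaf $g_*M$ with global sections $M^G$. Its stalks are the groups $M^I$, where $I$ is trivial at the generic point and is an inertia subgroup of $G$ at a closed point.

\subsection{The invariant maps}\label{sec:inv}
We recall the standard construction of $\inv_v$ and $\inv$; see \cite[III.2.22]{EC}, \cite[II.1.1 and II.2.1]{ADT} and \cite[XIII, \S3]{Se}. It starts from the divisor sequence
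\begin{equation}\label{eq:div}
0\longrightarrow\Gm\longrightarrow\cK\longrightarrow\cD\longrightarrow0,
\qquad \cK=g_*\ov k^\times,\quad \cD=\bigoplus_v i_{v*}\Z ,
\end{equation}
where $i_v$ runs over the inclusions of the closed points of $Y$. Lang's theorem gives
\begin{equation}\label{eq:lang}
H^q(I,\ov k^\times)=0\qquad(q>0)
\end{equation}
for every inertia group $I$. Hence restriction to the generic point identifies $H^q(Y,\cK)$ with $H^q(G,\ov k^\times)$. We also have
\[
H^2(Y,\cD)=\bigoplus_v H^2(\pi_v^{\ur},\Z)=\bigoplus_v H^1(\pi_v^{\ur},\Q/\Z)=\bigoplus_v\Q/\Z ,
\]
the last step being evaluation at Frobenius. The component $e_v$ of a class $e\in H^2(X,\cD)$ is its pullback to $Y_v$.

The local invariant is the map
\begin{equation}\label{eq:invv}
\inv_v:\ H^2(\pi_v,\ov F_v^\times)=H^2(Y_v,\cK)\longrightarrow H^2(Y_v,\cD)=\Q/\Z .
\end{equation}
This is the usual recipe: cohomology on $Y_v$ is the $\pi_v^{\ur}$-cohomology of the closed stalk, and on that stalk $\cK\to\cD$ is the valuation $(F_v^{\ur})^\times\to\Z$.

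For $Y=X$, class field theory shows that the connecting map $\partial:H^2(X,\cD)\to H^3(X,\Gm)$ of \eqref{eq:div} is onto, with kernel the classes satisfying $\sum_v e_v=0$. The global invariant is the resulting isomorphism
\begin{equation}\label{eq:inv}
\inv:H^3(X,\Gm)\simeq\Q/\Z,\qquad \inv(\partial e)=-\sum_v e_v .
\end{equation}
The sign here is a convention, and we take the one used in \cite{CKKPY} (see Appendix \ref{sec:sign}). The opposite convention replaces $CS_c$ on $X$ by its negative.

\subsection{Two resolutions}\label{sec:resolutions}
Let $\cR^\bullet$ be any resolution of a sheaf $\cF$ on $Y$; its terms need not be acyclic. Mapping $\cR^\bullet$ to an injective resolution gives each cocycle $z\in\cR^q(Y)$ a class $[z]\in H^q(Y,\cF)$. This is the natural map from the cohomology of global sections to hypercohomology. As such, it commutes with morphisms of resolutions, with pullback, and with connecting maps. The last property reads as follows. If a subcomplex $\cR_0^\bullet\subset\cR^\bullet$ resolves $\cF_0\subset\cF$, then $\cR^\bullet/\cR_0^\bullet$ resolves $\cF/\cF_0$. A section $b\in\cR^q(Y)$ with $db\in\cR_0^{q+1}(Y)$ gives a cocycle $\ov b$ of the quotient, and
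\begin{equation}\label{eq:connecting}
\partial[\,\ov b\,]=[db]\quad\text{in } H^{q+1}(Y,\cF_0).
\end{equation}

For a profinite group $\Gamma$ and a discrete $\Gamma$-module $M$, let $\Map(\Gamma^{\bullet+1},M)$ be the standard resolution of $M$ by continuous functions. Its $\Gamma$-invariants form the cochain complex $C^\bullet(\Gamma,M)$, and its terms are acyclic for every closed subgroup of $\Gamma$ \cite[\S\S1.2--1.3]{NSW}. Consider the complexes of sheaves
\[
\cA^\bullet=g_*\Map(\pi_Y^{\bullet+1},\mu_n)\ \subset\ \cB^\bullet=g_*\Map(G^{\bullet+1},\ov k^\times).
\]
Their global sections are $C^\bullet(\pi_Y,\mu_n)\subset C^\bullet(G,\ov k^\times)$. We call the elements of the smaller complex \emph{unramified} cochains.

Inertia acts trivially on $\Map(\pi_Y^{\bullet+1},\mu_n)$, so every stalk of $\cA^\bullet$ is this standard resolution. Thus $\cA^\bullet$ resolves $\mu_n$. It is the \v{C}ech resolution for the universal cover of $Y$, and $z\mapsto[z]$ induces the usual map $H^q(\pi_Y,\mu_n)\to H^q(Y,\mu_n)$. The stalks of $\cB^\bullet$ have cohomology $H^q(I,\ov k^\times)$, so $\cB^\bullet$ resolves $\cK$ by \eqref{eq:lang}. Therefore $\cB^\bullet/\cA^\bullet$ resolves $\cK/\mu_n$.

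\subsection{The residue of a cochain}
Let $b\in C^2(G,\ov k^\times)$ be a cochain such that $db$ is unramified. Then $\ov b$ is a cocycle of $\cB^\bullet/\cA^\bullet$, and so has a class in $H^2(Y,\cK/\mu_n)$. We define the \emph{residue}
\[
\res(b)\in H^2(Y,\cD)=\bigoplus_v\Q/\Z
\]
to be the image of this class under $\cK/\mu_n\to\cK/\Gm=\cD$. It is additive in $b$.

\begin{lem}\label{lem:res}
Let $b\in C^2(G,\ov k^\times)$ have unramified coboundary.
\begin{enumerate}
\item $\partial\res(b)$ is the image of $[db]\in H^3(\pi_Y,\mu_n)$ in $H^3(Y,\Gm)$.
\item If $b$ is unramified, then $\res(b)=0$.
\item If $Y=Y_v$ and $b$ is a cocycle, then $\res(b)=\inv_v[b]$.
\item If $Y=X$, then $b|_v$ has unramified coboundary and $\res(b)_v=\res(b|_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{eq:connecting} to $\cA^\bullet\subset\cB^\bullet$, and map the sequence $0\to\mu_n\to\cK\to\cK/\mu_n\to0$ to \eqref{eq:div} by the identity of $\cK$.

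(2) In this case $\ov b=0$.

(3) Here $[\,\ov b\,]$ is the image of $[b]\in H^2(Y_v,\cK)$. At the generic point $\cB^\bullet$ is the standard resolution of $\ov F_v^\times$, so $[b]$ restricts to the Brauer class of $b$. The claim is now \eqref{eq:invv}.

(4) Let $f:Y_v\to X$ be the natural map. Restrict functions along $\pi_v\to G_F$, and send their values into $\ov F_v^\times$. This gives a morphism of resolutions $f^*\cB_X^\bullet\to\cB_{Y_v}^\bullet$ which extends the natural map $f^*\cK_X\to\cK_{Y_v}$ and takes $b$ to $b|_v$. It carries $f^*\cA_X^\bullet$ into $\cA_{Y_v}^\bullet$, because $\pi_v\to\pi$ factors through $\pi_v^{\ur}$. Hence $d(b|_v)$ is unramified, and $[\,\ov b\,]$ pulls back to $[\,\ov{b|_v}\,]$. Since completion preserves valuations, the induced map $f^*\cD_X\to\cD_{Y_v}$ is the identity of $i_{v*}\Z$. So $\res(b)$ pulls back to $\res(b|_v)$.
\end{proof}

\section{The decomposition formula: proof}\label{sec:proof}

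\begin{proof}[Proof of Theorem \ref{thm:main}]
The global trivialisation $\beta$ has unramified coboundary $w$, so it has a residue. Parts (1) and (4) of Lemma \ref{lem:res}, together with \eqref{eq:inv}, give
\[
CS_c([\rho])=\inv\big(\partial\res(\beta)\big)=-\sum_v\res(\beta|_v).
\]
For $v\notin S$, the map $\pi_v\to\pi_S$ kills inertia. Then $\beta|_v$ is unramified, and its residue is zero by (2). For $v\in S$, the cochain $\beta_v$ is unramified and $\beta_v-\beta|_v$ is a cocycle, so (2) and (3) give
\[
-\res(\beta|_v)=\res(\beta_v-\beta|_v)=\inv_v\big[\beta_v-\beta|_v\big].
\]
Summing over $v$ yields \eqref{eq:main}.
\end{proof}

We end with two comments on the argument.

\medskip
1. The vanishing of $H^3(\pi_S,\mu_n)$, and the assumption that $S$ contains the primes above $n$, served only to provide the cochain $\beta$ in the statement. The same computation applies to any $\beta\in C^2(G_F,\ov F^\times)$ with $d\beta=w$. It gives \eqref{eq:main} with the sum taken over all finite primes. Almost all terms vanish, because $\res(\beta)$ lies in a direct sum.

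\medskip
2. Apart from the existence of $\beta$, global class field theory enters only in the definition \eqref{eq:inv}. The proof really establishes the identity
\[
[w]=\partial\Big(\big(\inv_v[\beta|_v-\beta_v]\big)_{v\in S}\Big)\quad\text{in } H^3(X,\Gm),
\]
for which the local statement \eqref{eq:lang} is the only arithmetic input.

\appendix
\section{The sign of the invariant map}\label{sec:sign}

This appendix only matches conventions; Lemma \ref{lem:res} and the computation in Section \ref{sec:proof} do not depend on it. In \cite[\S4]{CKKPY}, a class of degree three on $X$ is written as a pair $(a,(b_v)_{v\in S})$. Here $a$ is a cochain over $X_S$, each $b_v$ is a cochain of one degree less over $F_v$, and the differential of the pair is $(da,(a|_{F_v}-db_v))$. The invariant is normalised there so that $(0,(x_v))$ goes to $\sum_v\inv_v[x_v]$.

To compare this with \eqref{eq:inv}, take cochains to be sections of flasque resolutions. The pairs form the subcomplex $u=0$ of the Mayer-Vietoris complex of $X$. That complex consists of triples with an extra cochain $u_v$ over each $Y_v$, and its differential is
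\[
d\big(a,(u_v),(b_v)\big)=\big(da,\ (du_v),\ (a|_{F_v}-u_v|_{F_v}-db_v)\big).
\]
Let $e\in H^2(X,\cD)$ be supported at a single $v\in S$. Choose a $2$-cocycle $x$ for $\cK$ over $Y_v$ with $\inv_v[x]=e_v$. The triple $(0,x,0)$ lifts a cocycle representing $e$, and its differential is $(0,0,-x|_{F_v})$. Thus $\partial e$ is the class of the pair $(0,-x|_{F_v})$, which has invariant $-e_v$ in the normalisation of \cite{CKKPY}. This agrees with \eqref{eq:inv}.

\end{document}
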